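# A short proof of linearized stability for manifolds of equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the linearization principle of Cellarosi, Dutta and Mazzone for normally stable and normally hyperbolic equilibria of semilinear parabolic equations. We sample a solution at equally spaced times and consider the steps between consecutive samples. Near the equilibrium, the step lengths first decrease geometrically and then, possibly, increase geometrically. Stability, instability and exponential convergence all follow from this fact. The proof uses no normal form, no invariant manifold and no integral estimate on long time intervals.

## 1. The theorem and its known proofs

Let $A$ be a sectorial operator in a real Banach space $X$, with $\operatorname{Re}\sigma(A)>0$. Fix $\alpha\in[0,1)$, let $Y=D(A^\alpha)$ with norm $\|\cdot\|$, and let $F\in C^1(Y,X)$. For $u_0\in Y$, the problem
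$$u'+Au=F(u),\qquad u(0)=u_0,$$
has a unique maximal solution
$$u\in C([0,t^*);Y)\cap C((0,t^*);D(A))\cap C^1((0,t^*);X).$$

Let $\mathcal E=\{e\in D(A):Ae=F(e)\}$ be the set of equilibria. Fix $\bar u\in\mathcal E$ and put $L=A-F'(\bar u)$. We assume the following.

- **(N1)** There is a $C^1$ map $\psi$ from a neighbourhood of $0\in\mathbb R^m$ into $D(A)$, with values in $\mathcal E$, such that $\psi(0)=\bar u$ and $\psi'(0)$ is an isomorphism onto $\ker L$.
- **(N2)** The point $0$ is isolated in $\sigma(L)$, and $X=\ker L\oplus\operatorname{ran}L$.
- **(N3)** $\sigma(L)\cap i\mathbb R=\{0\}$.

Let $\sigma_s$ and $\sigma_u$ be the parts of $\sigma(L)$ in $\{\operatorname{Re}\lambda>0\}$ and $\{\operatorname{Re}\lambda<0\}$, respectively. The equilibrium $\bar u$ is *normally stable* if $\sigma_u=\emptyset$, and *normally hyperbolic* otherwise.

We say that $u$ *converges exponentially* if $t^*=\infty$ and there are $u_\infty\in\mathcal E$ and $C,\beta>0$ such that $\|u(t)-u_\infty\|\le Ce^{-\beta t}$ for all $t\ge0$. Distances are measured in $Y$.

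**Theorem.** *Assume (N1)–(N3).*

**(a)** *Suppose $\sigma_u=\emptyset$. For every $\varepsilon>0$ there is $\delta>0$ such that every solution with $\|u_0-\bar u\|<\delta$ converges exponentially and satisfies $\|u(t)-\bar u\|<\varepsilon$ for all $t\ge0$.*

**(b)** *If $\sigma_u\ne\emptyset$, then $\bar u$ is unstable in $Y$.*

**(c)** *In both cases there is $\rho_0>0$ with the following property. If $0<\rho\le\rho_0$ and $\|u_0-\bar u\|\le\rho$, then either $\operatorname{dist}(u(t_0),\mathcal E)>\rho$ for some $t_0\in(0,t^*)$, or $u$ converges exponentially.*

This is the main result of Cellarosi, Dutta and Mazzone [3], who then apply it to a fluid-filled rigid body. We do not revisit that application. Part (a) is their Theorem 1. Parts (b) and (c) are their Theorem 2, with their $\delta$ equal to $\rho$. They also assume that $\psi$ parametrizes *all* equilibria near $\bar u$, which we do not need.

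Theorem 2 of [3] is worded "for every $\rho>0$", but its proof and its corollary take $\rho$ sufficiently small. This restriction is necessary, as Remark 1 shows.

### Previous proofs

Results of this type are classically obtained from invariant manifold theory. See Henry [5] and Aulbach [1], and Brunovský and Poláčik [2] for maps in Banach spaces.

The simplest earlier proof that I know in this generality is the direct method of Prüss, Simonett and Zacher [9, Theorems 2.1 and 6.1], [10]. It was developed under maximal regularity and adapted to the present setting in [3]. Matioc and Walker [7] extended it in 2026 to normally stable equilibria of quasilinear problems in interpolation spaces. Galdi and Mazzone [4] give a direct semilinear argument under additional conditions on the nonlinearity.

The proof in [3] has five stages.

1. Write $\mathcal E$ as a graph, flatten it by a nonlinear change of variables, and derive the transformed system.
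2. Prove (a) by a Gronwall estimate and a bootstrap.
3. For (c), trap the solution near $\bar u$ by coupled forward and backward integral estimates.
4. Obtain decay by comparison with a second-order differential equation.
5. For (b), construct solutions on $(-\infty,0]$ by a separate fixed point argument.

### What is new

The new contribution is the proof. The five stages are replaced by one elementary lemma about the steps $x_{n+1}-x_n$ of an orbit, and a geometric series. The differential equation is estimated only once, on a fixed time interval, by the usual Picard argument.

Several ingredients have precedents. Comparing a point with the equilibrium that has the same centre component is the idea behind the coordinates of [9]. Invariant cones are classical in hyperbolic dynamics. The pattern "decay, then growth" is familiar from Simon's work [11] and from the three-interval method (see [8]).

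The simplification comes from applying the cone argument to the *steps*. They obey the linearized recursion, up to a small error, in the original coordinates. Their sum also controls the drift along $\mathcal E$, so the drift needs no estimate of its own. I have not found this proof in the literature.

## 2. Steps halve, then double

Let $Y=Y_c\oplus Y_s\oplus Y_u$ be a Banach space with projections $P_c,P_s,P_u$ and norm
$$|y|=\max\{|P_cy|,\ |P_sy|,\ |P_uy|\}.$$
Say that $y$ has *type s* if $|y|=|P_sy|$, and *type u* if $|y|=|P_uy|$. A vector may have both types, as $0$ does. Write $B_r$ for the closed ball of radius $r$ about $0$.

Let $M$ be a linear map that commutes with the projections and satisfies
$$My=y\ \text{ on }Y_c,\qquad |My|\le\tfrac14|y|\ \text{ on }Y_s,\qquad |My|\ge4|y|\ \text{ on }Y_u.\tag{1}$$
Let $0<r\le R$, and let $S:B_R\to Y$ be a map such that
$$|S(x)-S(y)-M(x-y)|\le\tfrac14|x-y|\qquad(x,y\in B_R),\tag{2}$$
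and such that
$$\text{for each }x\in B_r\text{ there is }e\in B_R\text{ with }S(e)=e\text{ and }P_ce=P_cx.\tag{3}$$

**Lemma.**

**(i)** *For $x$ and $e$ as in (3), the step $S(x)-x$ has type s or type u, and $|x-e|\le2|S(x)-x|$.*

*Now let $x_0,\dots,x_N\in B_r$, where $x_{n+1}=S(x_n)$, and put $d_n=S(x_n)-x_n$. For $n<N$:*

**(ii)** *If $d_{n+1}$ has type s, then $|d_{n+1}|\le\frac12|d_n|$.*

**(iii)** *If $d_n$ has type u, then so does $d_{n+1}$, and $|d_{n+1}|\ge2|d_n|$.*

*Consequently,*
$$|d_n|\le2^{-n}|d_0|+2^{\,n-N}|P_ud_N|\qquad(0\le n\le N).\tag{4}$$

*Proof.* Put $w=x-e$ and $d=S(x)-x$. Since $S(e)=e$, (2) gives
$$d=(M-I)w+z,\qquad |z|\le\tfrac14|w|.$$
Since $P_cw=0$, (1) gives $|(M-I)w|\ge\frac34|w|$ and $P_cd=P_cz$. Hence
$$|d|\ge\tfrac12|w|,\qquad |P_cd|\le\tfrac14|w|\le\tfrac12|d|.$$
This proves (i).

Next, $d_{n+1}=S(x_{n+1})-S(x_n)$, so $|d_{n+1}-Md_n|\le\frac14|d_n|$ by (2). By (1),
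$$|P_sd_{n+1}|\le\tfrac12|d_n|,\qquad |P_ud_{n+1}|\ge4|P_ud_n|-\tfrac14|d_n|.$$
The first inequality gives (ii). If $d_n$ has type u, the two inequalities give $|P_ud_{n+1}|\ge2|d_n|\ge|P_sd_{n+1}|$. Together with (i), this proves (iii).

Finally, fix $n\le N$. If $d_n$ has type u, then (iii) gives $|d_n|\le2^{n-N}|P_ud_N|$. Otherwise, by (iii), none of $d_0,\dots,d_n$ has type u. They then all have type s, and (ii) gives $|d_n|\le2^{-n}|d_0|$. This proves (4). ∎

## 3. The time-$\tau$ map satisfies (1)–(3)

Return to the setting of Section 1. Subtract $\bar u$ from $u$, $u_0$, $\psi$ and $\mathcal E$, keeping the same names. The equation becomes
$$u'+Lu=G(u),\qquad G(y)=F(\bar u+y)-F(\bar u)-F'(\bar u)y.$$
Here $G\in C^1(Y,X)$, $G(0)=0$, $G'(0)=0$ and $0\in\mathcal E$.

We use two groups of textbook facts, both of which are also the starting point of [3].

**Semigroups** [5, §§1.3–1.4 and Chapter 3]. The operator $L$ is sectorial, with $D(L)=D(A)$. The semigroup $e^{-tL}$ is strongly continuous on $Y$, and $\|e^{-tL}\|_{X\to Y}=O(t^{-\alpha})$ on bounded time intervals. A function $u\in C([0,T];Y)$ is a solution if and only if
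$$u(t)=e^{-tL}u(0)+(\mathcal Nu)(t),\qquad (\mathcal Nu)(t):=\int_0^te^{-(t-s)L}G(u(s))\,ds.$$

**Spectral splitting** [5, §1.5], [6, Appendix A]. By sectoriality, (N2) and (N3), the sets $\sigma_s$ and $\sigma_u$ are bounded away from $i\mathbb R$, and $\sigma_u$ is compact. The Riesz projections $P_c$ and $P_u$ of $\{0\}$ and $\sigma_u$ map $X$ boundedly into $D(L)$. Together with $P_s=I-P_c-P_u$, they commute with $e^{-tL}$ and split $Y=Y_c\oplus Y_s\oplus Y_u$. We have $Y_c=\ker L$ by (N2), and $Y_u\ne\{0\}$ exactly when $\sigma_u\neq\emptyset$. For some $c,\gamma>0$ and all $t\ge0$,
$$\|e^{-tL}y\|\le ce^{-\gamma t}\|y\|\ \text{ on }Y_s,\qquad \|e^{-tL}y\|\ge c^{-1}e^{\gamma t}\|y\|\ \text{ on }Y_u.$$

From now on, $Y$ carries the equivalent norm $|y|=\max\{\|P_cy\|,\|P_sy\|,\|P_uy\|\}$.

**Condition (1).** Fix $\tau>0$ with $ce^{-\gamma\tau}\le\frac14$. Then $M=e^{-\tau L}$ satisfies (1).

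**Condition (2).** Put
$$K=\sup_{0\le t\le\tau}\|e^{-tL}\|_{Y\to Y}\ge1,\qquad J=\int_0^\tau\|e^{-tL}\|_{X\to Y}\,dt<\infty.$$
Choose $R>0$ so that $G$ has Lipschitz constant at most $1/(8KJ)$ on $B_{2KR}$. Then $\mathcal N0=0$, and $\mathcal N$ has Lipschitz constant at most $1/(8K)\le\frac12$ on the closed ball of radius $2KR$ in $C([0,\tau];Y)$.

For $x\in B_R$, the map $u\mapsto e^{-tL}x+\mathcal Nu$ is therefore a contraction of that ball into itself. Its fixed point $u_x$ is the solution on $[0,\tau]$ with initial value $x$. Subtracting the equations for $u_x$ and $u_y$ gives
$$\sup_{0\le t\le\tau}|u_x(t)-u_y(t)|\le2K|x-y|\qquad(x,y\in B_R).\tag{5}$$
Define $S(x)=u_x(\tau)$. Then
$$|S(x)-S(y)-M(x-y)|=|(\mathcal Nu_x-\mathcal Nu_y)(\tau)|\le\frac{2K}{8K}|x-y|,$$
which is (2).

**Condition (3).** By (N1), the derivative of $P_c\psi$ at $0$ is an isomorphism from $\mathbb R^m$ onto $Y_c$. By the inverse function theorem, the image under $P_c\psi$ of the neighbourhood $\psi^{-1}(B_R)$ of $0$ contains $Y_c\cap B_r$ for some $r\in(0,R/2]$. Equilibria are fixed by $S$, so (3) holds, with $e\in\mathcal E$.

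We also record that steps are short near $\mathcal E$:
$$|S(x)-x|\le3K\operatorname{dist}(x,\mathcal E)\le3K|x|\qquad(x\in B_r).\tag{6}$$
Indeed, for $e\in\mathcal E\cap B_R$, (5) gives $|S(x)-x|\le|S(x)-e|+|e-x|\le3K|x-e|$. Equilibria outside $B_R$ do not affect the distance, because they are farther from $x$ than the equilibrium $0$ is.

## 4. Proof of the theorem

Put $x_n=u(n\tau)$ and $d_n=x_{n+1}-x_n$. Whenever $x_n\in B_r$, the solution exists up to and including time $(n+1)\tau$, and $x_{n+1}=S(x_n)$.

**Claim.** *If $x_n\in B_r$ for all $n$, then $u$ converges exponentially.*

In this case $t^*=\infty$, and $|d_N|\le2r$ for all $N$. Letting $N\to\infty$ in (4) gives $|d_n|\le2^{-n}|d_0|$. So $x_n$ converges to some $u_\infty\in B_r$, and $|x_n-u_\infty|\le2^{1-n}|d_0|$.

By continuity, $S(u_\infty)=u_\infty$. Part (i) of the Lemma, with $x=u_\infty$ and $e\in\mathcal E$, then gives $u_\infty=e\in\mathcal E$. For $n\tau\le t\le(n+1)\tau$, (5) and (6) yield
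$$|u(t)-u_\infty|\le2K|x_n-u_\infty|\le24K^2\,2^{-t/\tau}\operatorname{dist}(u_0,\mathcal E).\tag{7}$$
This proves the Claim.

It remains to decide when the samples stay in $B_r$. If $x_0,\dots,x_N\in B_r$, then summing (4) and using (6) gives
$$|x_{N+1}|\le|x_0|+2|d_0|+2|P_ud_N|\le7K|u_0|+2|P_ud_N|.\tag{8}$$

**Proof of (a).** Here $P_u=0$. If $|u_0|\le r/(7K)$, then (8) and induction give $|x_n|\le7K|u_0|\le r$ for all $n$. The Claim gives exponential convergence. By (5) with $y=0$, we have $|u(t)|\le14K^2|u_0|$ for all $t\ge0$, which gives stability.

**Proof of (b).** Take any nonzero $u_0\in Y_u\cap B_r$. By (2) with $y=0$,
$$d_0=(M-I)u_0+z,\qquad |z|\le\tfrac14|u_0|.$$
The first term lies in $Y_u$ and has norm at least $3|u_0|$. So $d_0$ is nonzero and has type u. If all $x_n$ stayed in $B_r$, then (iii) would give $2^n|d_0|\le|d_n|\le2r$ for all $n$, which is impossible. Thus there are solutions that start arbitrarily close to $0$ and leave $B_r$.

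**Proof of (c).** Put $\rho_1=r/(13K)$. Suppose that $|u_0|\le\rho_1$ and that $\operatorname{dist}(u(t),\mathcal E)\le\rho_1$ for all $t\in(0,t^*)$. The latter bound also holds at $t=0$, since $0\in\mathcal E$. If $x_0,\dots,x_N\in B_r$, then $|d_N|\le3K\rho_1$ by (6), so (8) gives
$$|x_{N+1}|\le7K\rho_1+6K\rho_1=r.$$
By induction all $x_n$ lie in $B_r$, and the Claim applies. To return to the original norm, choose $\kappa$ with $|\cdot|\le\kappa\|\cdot\|$ and take $\rho_0=\rho_1/\kappa$. ∎

## 5. Remarks

**1. The number $\rho$ must be small.** On $\mathbb R\times\mathbb C\cong\mathbb R^3$, consider
$$\xi'=0,\qquad z'=(1+i-|z|^2)z.$$
This has the required form with $A=I$. Here $\mathcal E=\mathbb R\times\{0\}$ and $\sigma(L)=\{0,-1\pm i\}$, so the origin is normally hyperbolic. If $0<|z(0)|<1$, then $|z(t)|$ increases to $1$. For $\rho=1$, both alternatives in (c) therefore fail for initial values arbitrarily close to the origin.

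**2. The form used in applications.** Suppose a global solution satisfies $\operatorname{dist}(u(t),\mathcal E)\to0$ and has an $\omega$-limit point $\bar u$ in $Y$ satisfying (N1)–(N3). Applying (c) from a late time at which $u$ is close to $\bar u$ shows that $u$ converges exponentially to $\bar u$.

**3. The rate.** Let $0<\beta<\inf\operatorname{Re}\sigma_s$. Enlarge $\tau$ so that $q=e^{-\beta\tau}\le\frac12$ and $|My|\le\frac q2|y|$ on $Y_s$. Then choose $R$ so small that (2) holds with $\frac q2$ in place of $\frac14$. The factor $\frac12$ in (ii) becomes $q$, and (7) becomes
$$|u(t)-u_\infty|\le Ce^{-\beta t}\operatorname{dist}(u_0,\mathcal E).$$
So the proof gives every rate below the spectral gap, on a neighbourhood depending on $\beta$.

**4. Quasilinear equations.** The same proof works in the setting of [9]. There the equation is $u'+A(u)u=F(u)$ and the phase space is $Y=(X,X_1)_{1-1/p,p}$, with $1<p<\infty$. The pair $(A,F)$ is $C^1$ from a neighbourhood of $\bar u$ in $Y$ into $\mathcal B(X_1,X)\times X$, and $A(\bar u)$ has maximal $L_p$-regularity.

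The linearization $L$ is a lower-order perturbation of $A(\bar u)$, so it has maximal regularity on $[0,\tau]$. The remainder is
$$G(v)=G_1(v)-\big(A(\bar u+v)-A(\bar u)\big)v,$$
where $G_1$ is $C^1$ near $0$ from $Y$ to $X$, with $G_1(0)=0$ and $G_1'(0)=0$ [9, §2]. Let
$$\mathbb E=W^1_p(0,\tau;X)\cap L_p(0,\tau;X_1)\hookrightarrow C([0,\tau];Y),$$
with a norm that dominates the supremum norm. By the formula for $G$, the map $G:\mathbb E\to L_p(0,\tau;X)$ has arbitrarily small Lipschitz constant on small balls.

Now run the contraction of Section 3 in $\mathbb E$. Take $K$ to be the norm of $x\mapsto e^{-tL}x$ from $Y$ to $\mathbb E$, and $J$ to be the maximal regularity constant. This gives (2) and (5), and the rest of the proof is unchanged.
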